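# A short proof and a correction of the classification of the gyroid's Bellissard–Harper algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Khlebnikov and Wehefritz-Kaufmann studied the C\*-algebra generated by the Harper operator and the magnetic translations of the gyroid network. Their main result says that it is the full 4×4 matrix algebra over a noncommutative 3-torus, except at a listed finite set of parameters. We replace their elimination computations by one symmetric formula and an argument with two cases. The proof also shows that their list is incomplete: there are exactly 44 exceptional parameters, not 28.

## 1. The statement

### The algebra

We use the matrix model of [1, §4.3]. Let $\mathbb T$ be the unit circle. A constant magnetic field, with fluxes $2\pi\theta_{ij}$ through the faces of a primitive cell, enters through three numbers in $\mathbb T$:

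$$x=e^{\pi \mathrm i\theta_{12}/2},\qquad y=e^{\pi \mathrm i\theta_{31}/2},\qquad z=e^{\pi \mathrm i\theta_{23}/2}.$$

They are called $\phi_1,\phi_2,\phi_3$ in [1]. The noncommutative torus $\mathcal A$ is the universal C\*-algebra generated by unitaries $A,B,C$ with

$$AB=x^4BA,\qquad CA=y^4AC,\qquad BC=z^4CB. \tag{1}$$

The Harper operator and the magnetic translations are the following elements of $M_4(\mathcal A)$:

$$H=\begin{pmatrix}0&1&1&1\\1&0&A&B^*\\1&A^*&0&C\\1&B&C^*&0\end{pmatrix},\qquad
\begin{aligned}
R_4&=\operatorname{diag}\bigl(1,x,y,\tfrac1{xy}\bigr)A,\\
R_3&=\operatorname{diag}\bigl(1,x,\tfrac1{xz},z\bigr)B,\\
R_2&=\operatorname{diag}\bigl(1,\tfrac1{yz},y,z\bigr)C.
\end{aligned} \tag{2}$$

In [1], $R_4,R_3,R_2$ are called $\rho(A),\rho(B),\rho(C)$. The *Bellissard–Harper algebra* is

$$\mathcal B=C^*(H,R_2,R_3,R_4)\subseteq M_4(\mathcal A).$$

We call it *full* if it equals $M_4(\mathcal A)$, and *proper* otherwise.

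Put $u=(u_1,u_2,u_3,u_4)=(1,x,y,z)$. We call $u$ **exceptional** if, up to the order of its entries and a common factor, it is

$$(1,1,1,-1)\qquad\text{or}\qquad(1,1,t,t^3)\ \text{ with }\ t^8=1.$$

**Theorem.**

**(a)** If $u$ is not exceptional, then $\mathcal B=M_4(\mathcal A)$, and $K_0(\mathcal B)\cong K_1(\mathcal B)\cong\mathbb Z^4$.

**(b)** If $u$ is exceptional, then $\mathcal B\ne M_4(\mathcal A)$.

**(c)** If $x=y=z=1$, then $\mathcal B\cong C(X)$, and hence $K_*(\mathcal B)\cong K^*(X)$, where

$$X=\{(p,\lambda)\in\mathbb T^3\times\mathbb R:\det(\lambda-H(p))=0\}.$$

The space $X$ consists of four copies of $\mathbb T^3$ glued where eigenvalues of $H(p)$ coincide. It is a four-sheeted cover over a dense open subset of $\mathbb T^3$.

To list the exceptional triples, divide each pattern by one of its entries and place that entry first. This gives all permutations of the following triples, where $\zeta$ ranges over the primitive eighth roots of unity.

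| $(x,y,z)$ | $xyz$ | number of triples | listed in [1] |
|---|---|---|---|
| fourth roots of unity with product $1$ | $1$ | 16 | yes |
| $(\zeta^2,\zeta^{-1},\zeta^{-1})$ | $1$ | 12 | yes |
| $(1,\zeta,\zeta^3)$ | $-1$ | 12 | no |
| $(1,1,-1)$ or $(-1,-1,-1)$ | $-1$ | 4 | no |

### Previous work and what is new

The main theorem of [1], at the end of its §4.3, asserts the K-theory statement of (c). It also asserts the conclusion of (a) under either of two hypotheses:

- $xyz\neq1$;
- $xyz=1$, the numbers $x,y,z$ are distinct, and they are not all fourth roots of unity.

The four propositions preceding it assert that $\mathcal B$ is proper exactly at the 28 triples in the first two rows of the table. Their proofs split into many subcases. They extract matrix units by chains of up to six elimination steps, whose coefficients must be shown not to vanish, and they compute several subalgebras explicitly. The later papers [2, 3] quote the result, and I know of no other proof.

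This paper contributes two things.

1. **A simpler proof.** The twelve terms of $H$ are joint eigenvectors for conjugation by the translations. Their eigenvalues obey a single formula, (3), which is symmetric in the four indices. Fullness follows by comparing these eigenvalues, with no elimination chains and no coefficients to track.

2. **A correction.** The assertion that $xyz\ne1$ implies fullness is false as stated. It fails exactly at the 16 triples in the last two rows. We prove the main theorem of [1] at every other parameter it covers, and we confirm the classification in [1] for $xyz=1$. Example 1 below is a counterexample that can be checked directly from (2).

Three ingredients come from [1]: removing terms of $H$ by conjugation, the Clifford representation in Example 2, and the test point in §5. Lemma 3 is an instance of the re-gauging of [4].

We use no lemma from those papers. Beyond elementary C\*-algebra theory, the only quoted result is that every noncommutative 3-torus has $K_0\cong K_1\cong\mathbb Z^4$ ([5]; see the introduction of [6]). As in [1], it serves only to read off the K-groups once fullness is known.

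## 2. Weights

Write $E_{ij}$ for the matrix units and put $P_i=E_{ii}$. For $i\neq j$, call $h_{ij}=P_iHP_j$ the *hop* in row $i$ and column $j$. Then

$$H=\sum_{i\ne j}h_{ij},\qquad h_{ij}^*=h_{ji},\qquad h_{ij}h_{ij}^*=P_i.$$

To make the symmetry visible, we add a fourth translation:

$$R_1=(R_4R_2R_3)^*=\operatorname{diag}\bigl(1,\tfrac{yz}{x^2},\tfrac{xz}{y^2},\tfrac{xy}{z^2}\bigr)(ACB)^*\in\mathcal B.$$

**Lemma 1.** We have $R_mh_{ij}R_m^*=w_{ij}(m)\,h_{ij}$, where for $\{i,j,k,l\}=\{1,2,3,4\}$

$$w_{ij}(i)=\frac{u_j^2}{u_ku_l},\qquad w_{ij}(j)=\frac{u_ku_l}{u_i^2},\qquad w_{ij}(k)=w_{ij}(l)=\frac{u_i}{u_j}. \tag{3}$$

*Proof.* By (1) and (2), conjugation multiplies the hops by the following factors.

| | $E_{21}$ | $E_{31}$ | $E_{41}$ | $AE_{23}$ | $CE_{34}$ | $BE_{42}$ |
|---|---|---|---|---|---|---|
| $R_2$ | $1/(yz)$ | $y$ | $z$ | $y^2/z$ | $y/z$ | $y/z^2$ |
| $R_3$ | $x$ | $1/(xz)$ | $z$ | $z/x^2$ | $z^2/x$ | $z/x$ |
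| $R_4$ | $x$ | $y$ | $1/(xy)$ | $x/y$ | $x/y^2$ | $x^2/y$ |

These agree with (3). The case $m=1$ follows because the four numbers in (3) have product $1$. The other six hops are the adjoints of these, and (3) satisfies $w_{ji}(m)=w_{ij}(m)^{-1}$. ∎

Call $w_{ij}\in\mathbb T^4$ the *weight* of $h_{ij}$. Let $S_w$ be the sum of all hops of weight $w$.

**Lemma 2.** Every $S_w$ lies in $\mathcal B$. If every $P_i$ lies in $\mathcal B$, then $\mathcal B$ is full.

*Proof.* For each weight $v\ne w$ that occurs, choose $m$ with $v(m)\neq w(m)$. The linear map

$$T\longmapsto\frac{R_mTR_m^*-v(m)T}{w(m)-v(m)}$$

preserves $\mathcal B$ and multiplies each hop by a scalar. The scalar is $1$ for weight $w$ and $0$ for weight $v$. Applying these maps in succession to $H$ gives $S_w$.

If all $P_i$ lie in $\mathcal B$, then so do $E_{1j}=P_1HP_j$ for $j\ne1$, and hence all matrix units. The elements $P_1R_4=AE_{11}$, $P_1R_3=BE_{11}$ and $P_1R_2=CE_{11}$ also lie in $\mathcal B$. Together these generate $M_4(\mathcal A)$. ∎

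## 3. Proof of (a)

Suppose that $u$ is not exceptional. We show that every $P_i$ lies in $\mathcal B$. The argument uses only the identities for hops, formula (3), and the fact that $S_w\in\mathcal B$. These are unchanged if we relabel the four indices or rescale $u$, so we do both freely.

**Case 1: two hops in the same row have equal weight.**

Say $w_{31}=w_{32}$. Coordinate 4 gives $u_1=u_2$. Rescale so that $u_1=u_2=1$, and put $t=u_3$. Coordinate 1 gives $u_4/t^2=t$. Thus $u=(1,1,t,t^3)$, and so $t^8\ne1$.

The fourth coordinates of the weights are

$$w_{12}(4)=1,\quad w_{13}(4)=w_{23}(4)=t^{-1},\quad w_{14}(4)=w_{24}(4)=t,\quad w_{34}(4)=t^{-2},$$

together with their inverses for the adjoint hops. Since $t^2\neq1$, only $w_{12}$ and $w_{21}$ have fourth coordinate $1$. These two weights differ, because $w_{12}(1)=t^{-4}\ne t^4=w_{21}(1)$. Hence $h_{12}=S_{w_{12}}\in\mathcal B$, and so $P_1=h_{12}h_{12}^*\in\mathcal B$.

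The three weights in row 1 have distinct fourth coordinates $1,t^{-1},t$. Therefore $h_{1j}=P_1S_{w_{1j}}\in\mathcal B$, and $P_j=h_{1j}^*h_{1j}\in\mathcal B$ for $j=2,3,4$.

**Case 2: in each row the three weights are distinct.**

By taking adjoints, the same holds in each column. Let $W_i$ be the set of weights in row $i$. The hops in $S_w$ lie in different rows and different columns, so

$$S_wS_w^*=\sum_{i\,:\,w\in W_i}P_i.$$

If the four sets $W_i$ are distinct, these projections separate the four indices. Together with $1$ they then generate every $P_i$, as required.

Suppose instead that two of the sets agree, say

$$\{w_{12},w_{13},w_{14}\}=\{w_{21},w_{23},w_{24}\}.$$

At least one of $w_{13},w_{14}$ differs from $w_{21}$. After exchanging the labels 3 and 4 if necessary, $w_{13}$ does. It also differs from $w_{23}$, which is in the same column. So $w_{13}=w_{24}$. Coordinates 1 and 2 of this equation give

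$$u_3^2=u_2^2,\qquad u_1^2=u_4^2.$$

Moreover $w_{21}$ equals $w_{12}$ or $w_{14}$. Coordinate 4 then gives $u_1^2=u_2^2$ or $u_1=u_3$, respectively. Either way all four squares $u_i^2$ are equal.

Up to order and a common factor, $u$ is therefore $(1,1,1,1)$, $(1,1,-1,-1)$ or $(1,1,1,-1)$. All three are exceptional, a contradiction.

In both cases Lemma 2 gives $\mathcal B=M_4(\mathcal A)$. Hence $K_n(\mathcal B)\cong K_n(\mathcal A)\cong\mathbb Z^4$ for $n=0,1$. ∎

## 4. Proof of (b)

We treat one ordering of each exceptional pattern, and then permute the entries.

**Example 1: $u=(1,-1,-1,-1)$.** Here $\mathcal A$ is commutative. Let $\pi_\pm:M_4(\mathcal A)\to M_4(\mathbb C)$ be evaluation at $(A,B,C)=(\pm1,\mp1,\mathrm i)$. Then

$$\pi_\pm(H)=\begin{pmatrix}0&1&1&1\\1&0&\pm1&\mp1\\1&\pm1&0&\mathrm i\\1&\mp1&-\mathrm i&0\end{pmatrix},\qquad
\begin{aligned}
\pi_\pm(R_4)&=\pm\operatorname{diag}(1,-1,-1,1),\\
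\pi_\pm(R_3)&=\mp\operatorname{diag}(1,-1,1,-1),\\
\pi_\pm(R_2)&=\mathrm i\operatorname{diag}(1,1,-1,-1).
\end{aligned}$$

Put $J=E_{12}+E_{21}-E_{34}+E_{43}$. Conjugation by $J$ exchanges the indices $1\leftrightarrow2$ and $3\leftrightarrow4$, and then negates the third row and the third column. By inspection,

$$J\pi_+(T)J^*=\pi_-(T)$$

for each of the four generators $T$, and hence for all $T\in\mathcal B$. This identity fails for $T=P_1$. So $\mathcal B$ is proper.

**Example 2: $u=(1,t^2,t^{-1},t^{-1})=t^{-1}(t,t^3,1,1)$ with $t^8=1$.** Choose self-adjoint unitaries $F,G$ with $FG=t^4GF$. For $t^4=1$ take $F=G=1$, and for $t^4=-1$ take two different Pauli matrices.

The assignment $(A,B,C)\mapsto(F,F,G)$ respects (1), so it defines a representation $\pi$ of $M_4(\mathcal A)$. With $D=\operatorname{diag}(1,t^2,t^{-1},t^{-1})$, we have

$$\pi(H)=\begin{pmatrix}0&1&1&1\\1&0&F&F\\1&F&0&G\\1&F&G&0\end{pmatrix},\qquad \pi(R_4)=\pi(R_3)=DF,\qquad\pi(R_2)=DG.$$

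These all commute with the permutation matrix exchanging the indices 3 and 4, whereas $\pi(P_3)$ does not. So $\mathcal B$ is proper.

**Lemma 3.** Suppose that $\mathcal B$ is proper at $u$. Then it is proper at every even permutation of $u$, rescaled to have first entry $1$.

*Proof.* It suffices to treat the generators $(2\,3\,4)$ and $(1\,2)(3\,4)$ of the alternating group. Let $(1,x',y',z')$ be the permuted and rescaled vector.

In each case we give unitary generators $A',B',C'$ of $\mathcal A$ that satisfy (1) with the primed parameters. Define $H',R_m'\in M_4(\mathcal A)$ from the primed data by (2). We also give a unitary $V$ such that $H'$ and the $R'_m$ lie in $V\mathcal BV^*$.

This is enough. If the algebra at $(x',y',z')$ were full, then by universality $H'$ and the $R_m'$ would generate $M_4(\mathcal A)$, and $\mathcal B$ would be full.

For $(2\,3\,4)$, take

$$(x',y',z')=(y,z,x),\quad(A',B',C')=(C,A,B),\quad V=E_{11}+E_{23}+E_{34}+E_{42}.$$

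The relations (1) are permuted cyclically. Conjugation by $V$ sends $H,R_2,R_3,R_4$ to $H',R_4',R_2',R_3'$.

For $(1\,2)(3\,4)$, take

$$(x',y',z')=\bigl(\tfrac1x,\tfrac zx,\tfrac yx\bigr),\quad(A',B',C')=(B,A,(ACB)^*),\quad V=E_{12}+E_{21}+B^*E_{34}+AE_{43}.$$

From (1) we get $BA=x^{-4}AB$, $C'B=(z/x)^4BC'$ and $AC'=(y/x)^4C'A$, which are the primed relations. Multiplying out gives $VHV^*=H'$ and

$$\begin{aligned}
VR_3V^*&=\operatorname{diag}\bigl(x,1,z,\tfrac{x^3}{z}\bigr)B=xR_4',\\
VR_4V^*&=\operatorname{diag}\bigl(x,1,\tfrac{x^3}{y},y\bigr)A=xR_3',\\
VR_1V^*&=\operatorname{diag}\bigl(\tfrac{yz}{x^2},1,\tfrac{yz^2}{x^3},\tfrac{y^2z}{x^3}\bigr)C'=\tfrac{yz}{x^2}R_2'.
\end{aligned}$$

This proves the lemma. ∎

The vectors in Examples 1 and 2 each have a repeated entry, so every rearrangement of them is obtained by an even permutation. Lemma 3 therefore gives (b). ∎

**Remark.** Write $\Phi=xyz$ and $(\alpha_1,\alpha_2,\alpha_3)=(x^4,y^4,z^4)$. For $\Phi\ne1$, the proof in [1] considers two kinds of cases, with $\{i,j,k\}=\{1,2,3\}$:

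- $\alpha_i\neq\Phi^2$ and $\alpha_j,\alpha_k\ne\Phi$;
- $\alpha_i=\Phi^2$ and $\alpha_j=\alpha_k=\Phi$.

The four triples in the last row of our list belong to neither kind. The other twelve missing triples are carried by Lemma 3 to the second row, where [1] itself finds a proper subalgebra.

## 5. Proof of (c)

Let $x=y=z=1$. Then $M_4(\mathcal A)=C(\mathbb T^3,M_4(\mathbb C))$, and $R_4,R_3,R_2$ are the coordinate functions times the identity matrix. Hence the finite sums $\sum_n f_nH^n$ with $f_n\in C(\mathbb T^3)$ form a dense \*-subalgebra of $\mathcal B$.

Each $H(p)$ is Hermitian, so the spectral theorem gives

$$\Bigl\|\sum_nf_nH^n\Bigr\|=\max_{(p,\lambda)\in X}\Bigl|\sum_nf_n(p)\lambda^n\Bigr|.$$

Thus $\sum f_nH^n\mapsto\sum f_n(p)\lambda^n$ is well defined and extends to an isometric \*-homomorphism $\mathcal B\to C(X)$. It is onto by the Stone–Weierstrass theorem.

The ordered eigenvalues $\lambda_1(p)\le\dots\le\lambda_4(p)$ are continuous, and $X$ is the union of their graphs. So $X$ is four copies of $\mathbb T^3$ glued where eigenvalues coincide. They coincide only on the zero set of the discriminant of the characteristic polynomial.

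This discriminant is a trigonometric polynomial. It is not identically zero, since $H(-1,1,-1)$ has the four distinct eigenvalues $\pm1,\pm\sqrt5$. Its zero set is therefore closed and nowhere dense, and over the complement $X$ is a four-sheeted cover. ∎
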